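\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf G_2}
\newcommand{\F}{\mathbf F_4}
\newcommand{\E}[1]{\mathbf E_{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\homrk}{homrk}
\DeclareMathOperator{\cohom}{cohom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Representations of extremal homogeneity rank]{Real representations of compact Lie groups\\ of extremal homogeneity rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

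\begin{document}

\begin{abstract}
We classify the real representations of compact Lie groups with vanishing
homogeneity rank, without any irreducibility assumption. More generally, we
classify all real representations that attain Bredon's bound for the
fixed point set of a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Lie group $K$, put $b(K)=\dim K+\rk K$. Consider a smooth action
of a compact Lie group $G$ on a connected manifold $M$, with principal isotropy
group $H$. Its \emph{homogeneity rank}, as defined by P\"uttmann~\cite{Pu}, is
\[ \homrk(G,M)=\rk G-\rk H-\cohom(G,M)=b(G)-b(H)-\dim M. \]
If $V$ is a real representation and $T$ is a maximal torus of $G$, an inequality
of Bredon (\cite{B}, p.~194) says that
\begin{equation}\label{bredon}
\homrk(G,V)\leq-\dim V^T.
\end{equation}
We call $(G,V)$ \emph{extremal} if equality holds. Both sides
of~(\ref{bredon}) have the parity of $\dim V$. Hence the largest possible
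homogeneity rank is $0$ in even dimensions and $-1$ in odd dimensions, and it is
attained exactly by the extremal representations with $\dim V^T\leq1$.

By work of Huckleberry and Wurzbacher~\cite{HW}, a complex representation has
vanishing homogeneity rank precisely when it is multiplicity-free. These
representations were listed by Kac~\cite{Kac}, Benson and Ratcliff~\cite{BR},
and Leahy~\cite{L}. Gorodski and Podest\`a~\cite{GP} found the absolutely
irreducible representations with vanishing homogeneity rank. Bedulli and
Gori~\cite{BG} then studied actions on quaternionic projective spaces, which
amounts to considering representations of the form
$(\SP1\times K,\HH\otimes_{\HH}\HH^n)$. As far as we know, the general reducible
case has remained open.

In this paper we determine all extremal representations. In contrast with the
complex case, arbitrarily many irreducible summands can be tied together by the
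semisimple part of the group, and the answer is expressed in terms of trees.
The notion of saturation below, and the form of the condition on the center, are
borrowed from the theory of multiplicity-free spaces~\cite{BR,L,Kn1}. Gluing
along factors of rank one also occurs in Knop's classification of
multiplicity-free symplectic representations~\cite{Kn2}.

Extremality depends only on the image of the Lie algebra of $G$, and it is not
affected by trivial summands. So let $G=Z\times G_s$, where $Z$ is a torus and
$G_s$ is simply connected, act with finite kernel on $V$, with $V^G=0$. Decompose
$V$ into irreducible summands, and fix an invariant complex structure on each
summand that has one. Let $\hat Z$ be the product of the circles of unit
scalars of these complex summands. Then $Z$ acts through $\hat Z$, and we call
$(\hat G,V)=(\hat Z\times G_s,V)$ the \emph{saturation} of $(G,V)$.

A \emph{block} is a representation in Table~\ref{t1} or Table~\ref{t2}, up to
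finite coverings and automorphisms of the group. In Table~\ref{t2} only the
common simple factor $K$ is displayed. Each summand there is a representation from
Table~\ref{t1}, and it brings its own copy of its remaining factors. For
instance, the group in row~27 is $\U1^2\times\SU n\times\SU m$. The last
column lists the \emph{critical characters} of the block. Here $\chi$, or
$\chi_1$ and $\chi_2$, are the characters by which the center acts on the complex
summands, and $\SO2$ is regarded as $\U1$.

\begin{table}[t]\small
\[\begin{array}{|r|l|l|l|l|l|}
\hline
 & G & V & \text{Range} & H & \text{Critical}\\ \hline
1&\SO p\times\SO q&\R^p\otimes\R^q&p\le q,\ q\ge3,&\SO{q-p}&\chi\text{ if }p=2\\
 &&&p\geq3\text{ if }q=4&&\\
2&\U1\times\SU p\times\SU q&\CC^p\otimes\CC^q&p\le q&\U1^{p-1}\times\U{q-p}&\chi\text{ if }p=q\\
3&\SP p\times\SP q&\HH^p\otimes\HH^q&p\le q&\SP1^p\times\SP{q-p}&\\
4&\U n&\Lambda^2\CC^n&n=2k\ge6&\SU2^k&\chi\\
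 &&&n=2k+1\ge5&\SU2^k\times\U1&\\
5&\U n&S^2\CC^n&n\ge3&1&\chi\\
6&\U1\times\SP n&\CC^{2n}&n\ge2&\U1\times\SP{n-1}&\\
7&\U2\times\SP n&\CC^2\otimes\CC^{2n}&n\ge2&\U1\times\SP{n-2}&\chi\\
8&\U3\times\SP n&\CC^3\otimes\CC^{2n}&n\ge2&\SP{n-3}&\chi\\
9&\U n\times\SP2&\CC^n\otimes\CC^4&n\ge4&\U{n-4}&\chi\text{ if }n=4\\
10&\SP1\times\SP n&S^3\CC^2\otimes_{\HH}\HH^n&&\SP{n-2}&\\
11&\SO p\times\G&\R^p\otimes\R^7&p=1,2,3&\SU3,\ \SU2,\ 1&\chi\text{ if }p=2\\
12&\SO p\times\Spin7&\R^p\otimes\R^8&p=1,2,3,4&\G,\ \SU3,\ \SU2,\ 1&\chi\text{ if }p=2\\
13&\SO p\times\Spin9&\R^p\otimes\R^{16}&p=1,2&\Spin7,\ \SU3&\chi\text{ if }p=2\\
14&\U1\times\Spin{10}&\CC^{16}&&\U1\times\SU4&\\
15&\U1\times\E6&\CC^{27}&&\Spin8&\chi\\
16&\SP1\times\SP3&\HH\otimes\HH^7&&1&\\
17&\SP1\times\SU6&\HH\otimes\HH^{10}&&\U1^2&\\
18&\SP1\times\Spin{11}&\HH\otimes\HH^{16}&&1&\\
19&\SP1\times\Spin{12}&\HH\otimes\HH^{16}&&\SU2^3&\\
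20&\SP1\times\E7&\HH\otimes\HH^{28}&&\Spin8&\\
21&\SU8,\ \Spin{16}&\R^{70},\ \R^{128}&&1&\\
22&\text{simple}&\text{adjoint}&\rk G\ge2&T&\\
23&\SO n&S^2_0\R^n&n=3,\ n\ge5&1&\\
24&\SP n&\Lambda^2_0&n\ge3&\SP1^n&\\
25&\SP4&\R^{42}&&1&\\
26&\F&\R^{26}&&\Spin8&\\ \hline
\end{array}\]
\caption{Irreducible blocks and their connected principal isotropy groups.
Parameters are positive integers, and groups of non-positive index are trivial.
Tensor products are over the field shown. The space $\Lambda^2_0$ consists of the
traceless quaternionic Hermitian matrices; for $n=2$ it is $\R^5$.}\label{t1}
\end{table}

\begin{table}[t]\small
\[\begin{array}{|r|l|l|l|l|}
\hline
 & K & V & \text{Range} & \text{Critical}\\ \hline
27&\SU n,\ n\ge3&\CC^n\oplus(\CC^n\otimes\CC^m)&&\chi_1\text{ if }m\ge n-1,\text{ and}\\
&&&&\chi_1-\chi_2\text{ if }m\le n\\
28&&\CC^n\oplus\Lambda^2\CC^n&n=2k\ge4&\chi_2\\
&&&n=2k+1\ge5&\chi_1+k\chi_2\\
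29&&\CC^n\oplus\mathfrak{su}(n)&&\chi\\
30&&\R^6\oplus(\CC^4\otimes\CC^m)&n=4&\chi\text{ if }2\le m\le4\\
31&&\R^6\oplus\CC^4\oplus\CC^4&n=4&\chi_1,\ \chi_2\\ \hline
32&\SP n,\ n\ge2&(\HH^n\otimes\HH^l)\oplus(\HH^n\otimes\HH^m)&l\le m;\ l=1\text{ or }n=2&\\
33&&(\HH^n\otimes\HH^l)\oplus\Lambda^2_0&l=1\text{ or }n=2&\\
34&&\CC^{2n}\oplus(\HH^n\otimes\HH^m)&&\\
35&&\CC^{2n}\oplus\Lambda^2_0&&\\
36&&\CC^{2n}\oplus\CC^{2n}&&\chi_1,\ \chi_2\\
37&&(\HH^2\otimes\HH^l)\oplus\mathfrak{sp}(2)&n=2&\\ \hline
38&\Spin n,\ n\ge5&\R^n\oplus\mathfrak{so}(n)&&\\
39&&\R^n\oplus\R^n&n\text{ odd}&\\
40&&\R^8\oplus(\R^7\otimes\R^p)&n=7,\ p\le3&\chi\text{ if }p=2\\
41&&\R^7\oplus(\R^8\otimes\R^2)&n=7&\chi\\
42&&\R^7\oplus\R^7\oplus\R^8&n=7&\\
43&&\R^8_+\oplus(\R^8_-\otimes\R^p)&n=8,\ p\le4&\chi\text{ if }p=2\\
44&&(\R^8_+\otimes\R^2)\oplus(\R^8_-\otimes\R^2)&n=8&\chi_1,\ \chi_2\\
45&&\R^9\oplus\R^{16}&n=9&\\
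46&&\R^{10}\oplus\CC^{16}&n=10&\chi\\
47&&\R^{12}\oplus(\HH\otimes\HH^{16})&n=12&\\ \hline
48&\G&\R^7\oplus\R^7&&\\ \hline
\end{array}\]
\caption{Reducible blocks.}\label{t2}
\end{table}

A \emph{port} of a block is a simple factor of rank one of its group. Thus $\SO3$
and $\U2$ provide one port, and $\SO4$ provides two. Each block has a \emph{load}:
\begin{itemize}
\item the load is $0$ for blocks without ports, for row~3 with $p=1$, and for
rows~32 and~33 with $l=1$;
\item the load is $1$ for $(\SO3,\R^3)$, for row~2 with $2\in\{p,q\}$, for
row~7, for row~30 with $m=2$, and for row~34 with $m=1$;
\item the load is $2$ for all other blocks.
\end{itemize}
Take finitely many blocks, and partition the set of all their ports into classes,
no class containing two ports of the same irreducible summand. In the product of
the groups of the blocks, replace the product of the ports in each class by its
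diagonal. We say that the action of this subgroup on the sum of the blocks is
obtained by \emph{gluing}. The \emph{graph} of the gluing has the blocks and the
classes as vertices, and each port is an edge joining its block to its class.

The critical characters of the gluing are those of its blocks, with one
addition. If a component of the graph contains two blocks of load~$1$, then each
of the two which is $(\U2,\CC^2)$ or belongs to row~34 also contributes its
character~$\chi$.

\begin{thm}\label{thm:main}
Let $(G,V)$ be a real representation of a compact connected Lie group, normalized
as above. Then $\homrk(G,V)=-\dim V^T$ if and only if:
\begin{enumerate}
\item[(a)] the saturation of $(G,V)$ is obtained by gluing blocks, and every
component of the graph is a tree in which the loads add up to at most $2$; and
\item[(b)] the critical characters, pulled back to $Z$, form a linearly
independent family.
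\end{enumerate}
\end{thm}

In Table~\ref{t1}, $\dim V^T$ equals $1$ in row~1 with $pq$ odd and in row~11
with $p$ odd. It equals $\rk G$, $[\frac{n-1}2]$, $n-1$, $2$, $2$ in rows~22--26,
and it is zero otherwise. This gives the following.

\begin{cor}\label{cor:main}
A real representation of a compact connected Lie group has vanishing homogeneity
rank if and only if it has no trivial summand and satisfies {\rm(a)} and~{\rm(b)}
with blocks from rows
\[ 1\ (pq\text{ even}),\ 2\text{--}10,\ 11\ (p=2),\ 12\text{--}21,\ 27,\ 28,\
30\text{--}32,\ 34,\ 36,\ 40\ (p=2),\ 43,\ 44,\ 46,\ 47. \]
It has homogeneity rank $-1$ if and only if $\dim V^T=1$ and the sum of its
nontrivial summands satisfies {\rm(a)} and~{\rm(b)}.
\end{cor}

For example, put a copy of $\SP1$ at each vertex of an arbitrary finite tree and a
copy of $(\SP1\times\SP1,\HH)$ on each edge, and attach $(\U2,\CC^2)$ at two
vertices. The homogeneity rank vanishes. It no longer does if a third copy of
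$\CC^2$ is attached.

Passing from $V$ to its unit sphere raises the homogeneity rank by one. Therefore
Corollary~\ref{cor:main} also lists all isometric actions on round spheres with
non-negative homogeneity rank. Our proof uses the irreducible classifications
of~\cite{Kac,GP}, but not the classifications of~\cite{BR,L,BG}.

\section{Preliminaries}

It is convenient to work with
\[ \kappa(G,M)=-\homrk(G,M)=\dim M-b(G)+b(H). \]
The function $b$ is additive in group extensions, so the kernel of an action has no
effect on $\kappa$. We have $b(\SU n)=n^2+n-2$, $b(\SP n)=2n(n+1)$ and
$b(\SO n)=[n^2/2]$.

Two facts are taken from \cite[\S2]{GP}. First, if $G'$ is a closed subgroup of
$G$, then for every smooth action
\begin{equation}\label{mono}
\kappa(G',M)\geq\kappa(G,M).
\end{equation}
Second, equality holds if the two groups have the same orbits. In particular,
$\kappa(G,V)=0$ if $V$ is a sum of even-dimensional subspaces and the orbits are
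the products of spheres in them.

\begin{lem}\label{lem:sum}
Let $V=W_1\oplus\cdots\oplus W_k$ be an extremal representation of $G$, and let $G_i$ be
the image of $G$ in $\mathbf O(W_i)$. Then each $(G_i,W_i)$ is extremal. So is
$(\tilde G,V)$ for each closed subgroup $\tilde G$ of $\prod G_i$ containing the
image of $G$.
\end{lem}

\begin{proof}
Nested maximal tori of the three groups all have the fixed point set
$\bigoplus W_i^T$. By~(\ref{bredon}) and~(\ref{mono}),
$\sum\dim W_i^T\leq\sum\kappa(G_i,W_i)\leq\kappa(\tilde G,V)\leq\kappa(G,V)$,
and the two ends are equal.
\end{proof}

\begin{lem}\label{lem:weights}
Let $(G,V)$ be extremal, with $G$ connected, and let $U\subset\mathfrak t^*$ be a
subspace spanned by roots. Then the number of nonzero weights of $V\otimes\CC$ in
$U$, counted with multiplicity, is at most $2\dim U$ plus the number of roots
in~$U$.
\end{lem}

\begin{proof}
Let $S\subset T$ be the subtorus annihilated by $U$, and let $C$ be its
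centralizer. Choose a $C$-principal point $x\in V^S$ and a maximal torus
$S'\supset S$ of $G_x$. Then $S'$ is also a maximal torus of $C_x$. Let $\nu$ be the
normal space to $Gx$ at $x$. The normal space to $Cx$ in $V^S$ is $\nu^S$, and
$S'$ acts trivially on it because $x$ is $C$-principal. The slice representation
$(G_x,\nu)$ has the same cohomogeneity and principal isotropy as $(G,V)$.
Applying~(\ref{bredon}) to it, we get
\begin{align*}
\dim V^T=\kappa(G,V)&=\kappa(G_x,\nu)-(\rk G-\dim S')\\
&\geq\dim\nu^S-(\rk C-\rk C_x)=\kappa(C,V^S)\geq\dim V^S-b(C/S).
\end{align*}
The resulting inequality $\dim V^S-\dim V^T\leq b(C/S)$ is the assertion.
\end{proof}

Let $K$ be a compact connected Lie group. If $W$ is a representation of
$K\times A$, its \emph{trace} on $K$ is the projection to $K$ of a connected
principal isotropy group. The \emph{generic intersection} of closed subgroups
$L_1,\dots,L_k$ of $K$ is the connected principal isotropy group $D$ of $K$ on
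$\prod K/L_i$. All these subgroups are considered up to conjugacy. Put
\[ e(L)=b(K)-b(L),\qquad\delta(L_1,\dots,L_k)=\sum_i e(L_i)-e(D). \]
We call the family $(L_1,\dots,L_k)$ \emph{compatible} if $\delta=0$. A compatible
family satisfies
\begin{equation}\label{bound}
\sum_i e(L_i)\leq b(K).
\end{equation}
For a pair, this reads $b(L_1)+b(L_2)\geq b(K)$. For example, two circles in $\SP1$
are compatible, and three are not.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item[(a)] We have $\delta\geq0$. A compatible family remains compatible if some of its
members are enlarged or omitted.
\item[(b)] Let $D$ be the generic intersection of $L_1$ and $L_2$. Then
$(L_1,L_2,L_3)$ is compatible if and only if $(L_1,L_2)$ and $(D,L_3)$ are.
\item[(c)] If $(K\times A,W)$ has trace $L$ on $K$, and $L'\subset K$ is a closed subgroup, then
\[ \kappa(L'\times A,W)=\kappa(K\times A,W)+\delta(L,L'). \]
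\item[(d)] If $(K\times A_i,W_i)$ has trace $L_i$ on $K$ for $i=1,\dots,k$, then
\[ \kappa\Bigl(K\times\prod A_i,\bigoplus W_i\Bigr)
=\sum\kappa(K\times A_i,W_i)+\delta(L_1,\dots,L_k), \]
and the trace of $\bigoplus W_i$ is the generic intersection of the $L_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K$ act diagonally on $K^k$ from the left, and let $\prod L_i$ act from the
right. Then $\delta=k\rk K+\kappa(K\times\prod L_i,K^k)$. By~(\ref{mono}), $\delta$
does not increase when an $L_i$ is enlarged. Omitting $L_i$ has the same effect as
replacing it by $K$, and $\delta(K,\dots,K)=0$.

(b) This follows from~(a) and the identity
$\delta(L_1,L_2,L_3)=\delta(L_1,L_2)+\delta(D,L_3)$.

(c) Let $H$ be the isotropy group in $K\times A$ of a generic point. Up to finite
groups, $H$ is an extension of $L$ by $H\cap A$. Likewise $H\cap(L'\times A)$ is an
extension, by the same group $H\cap A$, of the generic intersection $D$ of $L$ and $L'$.
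Hence the two values of $\kappa$ differ by $b(K)-b(L')-b(L)+b(D)=\delta(L,L')$.

(d) Apply~(c) and its proof to $K^k\times\prod A_i$, with $L=\prod L_i$ and with
$L'$ the diagonal of $K^k$.
\end{proof}

By part~(c), the partners $L'$ of a trace $L$ can be found by restricting $W$ to
$L'\times A$. We refer to this as \emph{testing on $W$}.

\section{The classification}

We begin with the irreducible representations. Next we find the ways in which
summands can share a simple factor of rank at least two, and this produces
Table~\ref{t2}. Factors of rank one and the center are treated last.

\subsection{The irreducible case}\label{sec:irr}

We first account for the column $H$ of Table~\ref{t1}, and record the embeddings
that will be needed.

Except for rows~6--13 and~18, the entries are isotropy representations of symmetric
spaces, whose principal isotropy groups are classical. In rows~1--3, a diagonal
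matrix with distinct positive entries is a principal point. For a space of inner
type, a maximal torus of $H$ is the connected common kernel of a largest family of
strongly orthogonal noncompact roots (see \cite[\S VI.7]{Kna}). In rows~17, 19
and~20 there are four such roots, and their sum is twice the root of $\SP1$. So $H$
projects trivially to $\SP1$. In rows~14 and~19 one can take the half-spin weights
with signs
\begin{gather*}
({+}{+}{+}{+}{+}),\ ({+}{-}{-}{-}{-}),\qquad\text{respectively}\\
({+}{+}{+}{+}{+}{+}),\ ({+}{+}{-}{-}{-}{-}),\ ({-}{-}{+}{+}{-}{-}),\
({-}{-}{-}{-}{+}{+}).
\end{gather*}
It follows that $H$ acts on $\R^{10}=\R^2\oplus\CC^4$ as $\SO2\times\SU4$,
respectively on $\R^{12}=\CC^2\oplus\CC^2\oplus\CC^2$ as $\SU2^3$.

In rows~11--13, $H$ is the stabilizer in the second factor of a generic
orthonormal $p$-frame. For rows~10 and~18, see~\cite[\S3.5]{GP}. In rows~6--9,
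$H$ obviously contains $\SP{n-1}$, $\SP{n-2}$, $\SP{n-3}$, $\U{n-4}$,
respectively. These representations are multiplicity-free, so $\kappa=0$, which
determines $b(H)$. There is exactly one further circle in rows~6 and~7, and
nothing more in rows~8 and~9. In row~7 this circle projects nontrivially to $\U2$.
Its image lies in $\SU2$, because it preserves the symplectic product of the two
vectors in $\CC^{2n}$.

\begin{prop}\label{prop:irr}
The representations in Table~\ref{t1} are extremal. Conversely, the saturation of
a nontrivial irreducible extremal representation $(G,V)$ is in Table~\ref{t1}, and
if $V^T\neq0$ then $V$ is absolutely irreducible.
\end{prop}

\begin{proof}
In each row $b(G)-b(H)=\dim V-\dim V^T$, which is the first assertion.

Suppose $V^T=0$, so that $\kappa=0$. If $V$ has an invariant complex structure, its
saturation is multiplicity-free~\cite{HW}. Kac's list~\cite{Kac}, with the scalars
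included, consists of the entries of Table~\ref{t1} with a central circle. If $V$ is
absolutely irreducible, then \cite[Theorem~1]{GP} says that it belongs to row~10,
row~12 with $p=4$, or row~18, or else is orbit-equivalent to the isotropy
representation of a non-Hermitian symmetric space of inner type. All these isotropy
representations are in the table. By the classification of transitive actions on
spheres and by~\cite{EH}, the only other absolutely irreducible groups with the same
orbits are $\Spin7$, $\Spin9$ and $\SO3\times\Spin7$, in rows~12 and~13.

From now on $V^T\neq0$. Then the center acts trivially, so $G$ is semisimple.
Moreover $V\otimes\CC$ is $W$ or $W\oplus W^*$, where $W$ is irreducible and its
highest weight $\lambda$ lies in the root lattice.

\emph{Suppose $G$ is simple, of rank $r$.} We use Lemma~\ref{lem:weights} only for
$U=\mathfrak t^*$. The short roots are weights of $W$; if there is only one root
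length, we count all roots as short. If $\lambda$ is a root, then $V$ is an adjoint
representation or one of $(\SO{2r+1},\R^{2r+1})$, $(\SP r,\Lambda^2_0)$,
$(\G,\R^7)$, $(\F,\R^{26})$.

If $\lambda$ is not a root, then it dominates the highest root, unless $G=\SP r$ and
$\lambda=\epsilon_1+\dots+\epsilon_{2k}$ with $k\geq2$. For $\mathbf B_r$ and
$\mathbf C_r$ this is seen by comparing partial sums of coordinates. For $\G$ and $\F$
it is enough to check twice the highest short root and the other fundamental
weights. In the excepted case, the $16\binom r4$ conjugates of
$\epsilon_1+\dots+\epsilon_4$ are weights. As there are $2r$ long roots, we get
$16\binom r4\leq4r$. So $r=4$, and this is row~25.

In the remaining cases all roots are weights, so at most $2r$ nonzero weights of
$V\otimes\CC$ are not roots. The conjugates of $\pm\lambda$ span $\mathfrak t^*$.
Hence they form a set $\{\pm\lambda_1,\dots,\pm\lambda_r\}$, where the $\lambda_i$ are a
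basis, and every other nonzero weight is a root. The Weyl group acts irreducibly by
signed permutations of this basis. So the basis is orthogonal, and each root is
proportional to some $\lambda_i$ or $\lambda_i\pm\lambda_j$. If $r=1$, we get
$S^2_0\R^3$. If $r\geq2$, the type is $\mathbf B_r$, $\mathbf C_r$ or $\mathbf D_r$, and
$\lambda=k\epsilon_1$ in suitable standard coordinates, with $k\geq2$. The weight
$(k-1)\epsilon_1+\epsilon_2$ must be a root, so $k=2$. The type is not $\mathbf C_r$,
since $\lambda$ is not a root. We obtain row~23.

\emph{Suppose $G$ has $s\geq2$ simple factors.} Write $W=W_1\otimes\cdots\otimes W_s$,
and choose a short root $\alpha_i$ of the $i$-th factor. Let $z_i\geq1$ be the
multiplicity of the zero weight in $W_i$, and let $n_i\geq2$ be the number of nonzero
weights of $W_i$ in $\R\alpha_i$. For $U=\sum\R\alpha_i$, Lemma~\ref{lem:weights} gives
\[ 3^s-1\leq\prod(z_i+n_i)-\prod z_i\leq4s, \]
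and the middle term is doubled if $V\otimes\CC\neq W$. Hence $s=2$, $z_i=1$, $n_i=2$ and
$V\otimes\CC=W$. Each $W_i$ is self-dual and has a zero weight, so it is of real type.
Taking for $U$ the span of the roots of one factor, we see that $W_i$ is one of the
representations found in the simple case. The values of $z_i$ and $n_i$ leave only
$(\SO{2r+1},\R^{2r+1})$ and $(\G,\R^7)$. If one factor is $\G$ and the other has rank at
least two, a subspace $U$ of type $\G+\mathbf B_2$ or $\G+\G$ gives $34\leq28$ or
$48\leq32$, which is absurd. What remains is in rows~1 and~11.
\end{proof}

Now let $(G,V)$ be saturated and extremal. By Lemma~\ref{lem:sum}, its irreducible
summands are in Table~\ref{t1}. Let $K$ be a simple factor of rank at least two, and let
$V_1,\dots,V_k$ be the summands on which it acts nontrivially. We call $K$
\emph{common} if $k\geq2$. Let $K\times A_i$ be the group of $V_i$, and let $L_i$ be the
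trace of $V_i$ on $K$. By Lemma~\ref{lem:sum}, the representation
$(K\times\prod A_i,\bigoplus V_i)$ is extremal. By Lemma~\ref{lem:delta}(d), a
representation of this form is extremal if and only if $(L_1,\dots,L_k)$ is compatible.

In the next four subsections we find all compatible families of traces of irreducible
blocks. This will show that the extremal representations of the above form with
$k\geq2$ are exactly those of Table~\ref{t2}. We use Lemma~\ref{lem:delta}(a),(b)
freely, and $T$ will stand for a maximal torus of~$K$.

\subsection{The case of a common factor $\SU n$, $n\geq3$}\label{sec:su}

We may reverse the complex structure of $V_i$ and apply an automorphism of $A_i$.
So there is no need to distinguish a $K$-module from its dual. The traces are:
\begin{itemize}
\item $P_m=\mathbf S(\U1^m\times\U{n-m})$ for $\CC^n\otimes\CC^m$, where $P_m=T$ if
$m\geq n-1$;
\item $T$ for the adjoint representation;
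\item a group $Q\supset\SU2^{[n/2]}$ with $b(Q)=2n$, for $\Lambda^2\CC^n$, $n\geq4$;
\item $\SP2=\Spin5$ for $\R^6$, if $n=4$;
\item the \emph{small} traces: $\{\diag(zI_4,A)\}$ from row~9, a $2$-torus in $\SU6$,
$\Spin3$ and $\Spin2$ in $\Spin6$, and the trivial group.
\end{itemize}
Every small trace lies in $P_2$ or in $Q$.

Testing on $\CC^n$, we see that $(P_1,L)$ is compatible if and only if
$\kappa(\U1\times L,\CC^n)=0$. This holds for $P_m$, $Q$ and $\SP2$, where the orbits are
products of spheres. It fails for the small traces, since either $L$ acts by scalars
on a subspace $\CC^4$, or $2+b(L)<2n$. If $n=4$, then $(\SP2,L)$ is compatible if and only
if $\kappa(L,\R^6)=0$. This holds if $L\supset T$, and all other traces fix a nonzero
vector. We have obtained rows~27--30, and row~38 with $n=6$.

To exclude further pairs, it suffices to exclude $(Q,Q)$, $(P_2,Q)$ and $(P_2,P_2)$. The
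first violates~(\ref{bound}), and so does the second if $n=4$. In the other cases we
test on $\CC^n\otimes\CC^2$. The second member of the pair lies in a group
$\U{n_1}\times\U{n_2}\times\U{n_3}$ with all $n_j>0$. The three summands
$\CC^{n_j}\otimes\CC^2$ have circles as traces on $\SU2$, so $\kappa>0$ by
Lemma~\ref{lem:delta}(d).

A compatible triple contains $P_1$ twice. For $n\neq4$, this is because every compatible
pair contains $P_1$. For $n=4$ we have $b(K)=18$ and $e(L)\geq6$, with equality only
for $P_1$ and $\SP2$, and $\SP2$ cannot occur twice. The same bound excludes $k\geq4$.
The generic intersection of $P_1$ with itself is $P_{11}=\{\diag(zI_2,A)\}$. This lies in
$P_2$, so the third member is $P_1$ or $\SP2$. The pair $(P_{11},P_1)$ is not compatible,
since $P_{11}$ acts by scalars on $\CC^2$. If $n=4$, then $P_{11}$ acts on
$\R^6=\CC\oplus\CC^2$ as $\U1\times\SU2$, so $(P_{11},\SP2)$ is compatible. This is row~31.

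\subsection{The case of a common factor $\SP n$, $n\geq2$}\label{sec:sp}

Here we put $P_m=\SP1^m\times\SP{n-m}$, with $P_m=\SP1^n$ if $m\geq n-1$. The generic
intersection of $P_1$ with itself is $P_{11}=\{\diag(q,q,A)\}\cong\SP1\times\SP{n-2}$.
The traces are:
\begin{itemize}
\item $P_m$ for $\HH^n\otimes\HH^m$, and $P_n$ for $\Lambda^2_0$;
\item $P'=\U1\times\SP{n-1}$ for $\CC^{2n}$;
\item $T$ for the adjoint representation;
\item $P_{11}$ for $\R^2\otimes\R^5$, if $n=2$;
\item the \emph{small} traces, namely all the others. Each of them acts on a subspace
$\HH^2$ through a group of dimension at most one.
\end{itemize}
All traces lie in $P_1$. So every member $L$ of a compatible pair is compatible with
$P_1$, that is, $\kappa(\SP1\times L,\HH^n)=0$. For a small trace this fails on $\HH^2$,
because $6<8$. It fails for $P_{11}$, because $\kappa(\SO4,\R^4\oplus\R^4)=2$. In
particular $(P_1,P_1,P_1)$ is not compatible, and there are no compatible triples. For
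$L=T$ the condition says that $n$ circles in $\SP1$ are compatible, which means $n=2$.
Even then, $(T,T)$ and $(P',T)$ violate~(\ref{bound}).

The orbits of $\U1\times P_m$ and of $\U1\times P'$ in $\CC^{2n}$ are products of
odd-dimensional spheres. Hence $P'$, and with it $P_1$, is compatible with $P'$ and with
every $P_m$. If $n=2$, then $P_m=P_1$ for all $m$. If $n\geq3$, then $(P_2,P_2)$ is not
compatible: testing on $\HH^2\otimes(\HH\oplus\HH\oplus\HH^{n-2})$ would produce a
compatible triple in $\SP2$. We have obtained rows~32--37, and rows~38 and~39 with $n=5$.

\subsection{The case of a common factor $\Spin n$, $n\geq7$}\label{sec:spin}

The traces are $S_p=\Spin{n-p}$ for $\R^n\otimes\R^p$, the torus $T$, the trivial group,
and the \emph{spinorial} traces. The latter come from rows~12--14 and~19 and, for $n=8$,
from $\R^8_\pm\otimes\R^p$, whose traces we denote by $S^\pm_p$.

The pair $(S_1,L)$ is compatible if and only if $\kappa(L,\R^n)\leq1$. This holds for $T$,
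and fails for the trivial group. It holds for $S_p$ exactly when $p=1$ and $n$ is odd.
The nontrivial spinorial traces act on $\R^n$ as follows.
\[\begin{array}{|c|l|l|}
\hline
n&\kappa\leq1&\kappa>1\\ \hline
7&(\G,\R^7),\ (\SU3,\CC^3\oplus\R)&(\SU2,\CC^2\oplus\R^3)\\
8&S^\pm_p,\ p\le4:\ \Spin7,\ \SU4,\ \SP2,\ \SP1^2&S^\pm_p,\ p\geq5\\
9&(\Spin7,\R^8\oplus\R)&(\SU3,\CC^3\oplus\R^3)\\
10&(\SO2\times\SU4,\R^2\oplus\CC^4)&\\
12&(\SU2^3,\CC^2\oplus\CC^2\oplus\CC^2)&\\ \hline
\end{array}\]
This gives rows~38, 39, 41, 43, 45--47, and row~40 with $p=1$. It remains to find the
pairs that do not contain $S_1$ (nor $S_1^\pm$, if $n=8$), and the larger families.

\subsubsection{$n=7$}
Here $b(K)=24$. The values of $e$ on $S_1$, $\G$, $S_2$, $\SU3$, $S_3$ are $6$, $8$, $12$,
$14$, $16$, and $e\geq18$ on the other traces. The pair $(S_2,S_2)$ is not compatible, since
$(S_1,S_2)$ is not. By~(\ref{bound}), we are left with $(\G,L)$, where $L$ is $\G$, $\SU3$,
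$S_2$ or $S_3$. We test on $\R^8$. The first two groups fix a spinor. The last two act as
$\SP2$ and $\SP1^2$, with $\kappa=0$. This completes row~40.

Since $\G$ cannot occur twice, (\ref{bound}) shows that a compatible triple contains $S_1$
twice. Its third member must be compatible with $S_2$, so it is $\G$. This is row~42. As
it is the only triple, there are no quadruples.

\subsubsection{$n=8$}
Here $b(K)=32$. By~(\ref{bound}), both members of a remaining pair are among $S_2$,
$S_2^\pm$. They are different, since $(S_1,S_1)$ is not compatible. By triality we may take
$(S_2,S_2^+)$, and we test on $\R^2\otimes\R^8$. The group $\U1\times\SU4$ acts on
$\CC^4\oplus\CC^4$ by $(u,v)\mapsto(zAu,z^{-1}Av)$, with connected principal isotropy group
$\SU2$. Thus $\kappa=16-20+4=0$, and we get row~44.

By~(\ref{bound}), a compatible triple does not contain $T$. So each of its members lies in
one of $S_1$, $S_1^+$, $S_1^-$, and no two lie in the same one. But $(S_1,S_1^+,S_1^-)$ is not
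compatible, because the generic intersection $\G$ of $S_1^+$ and $S_1^-$ fixes a vector of
$\R^8$. Hence there are no triples.

\subsubsection{$n\geq9$}
We claim that $S_2$ is compatible with no trace $L$. Otherwise $L$ is compatible with $S_1$,
and $L\neq S_1$. So $L$ is $T$ or one of the last three groups in the middle column above.
Compatibility means that $b(L)-b(D)=e(S_2)=2n-2$, where $D$ is the stabilizer in $L$ of two
generic vectors. But $b(T)\leq n$. For the three spinorial traces, $D$ contains $\SU3$,
$\SU2$, $1$, so $b(L)-b(D)$ is at most $14$, $16$, $12$, for $n=9$, $10$, $12$. This proves
the claim.

A pair each of whose members is $T$ or spinorial violates~(\ref{bound}), with the exception
of $(\Spin7,\Spin7)$ in $\Spin9$. That pair fails the test on $\R^{16}$, where $\Spin7$ fixes a
vector. Thus every compatible pair contains $S_1$. A triple would contain $S_1$ twice, and
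its third member would be compatible with $S_2$. So there are no triples.

\subsection{The case of an exceptional common factor}

For $K=\G$ we have $b(K)=16$, and the only family allowed by~(\ref{bound}) is $(\SU3,\SU3)$.
Its generic intersection is $\SU2$, so it is compatible. This is row~48.

For the other exceptional groups, every trace is $T$ or $\Spin8$, and~(\ref{bound}) allows
only $(\Spin8,\Spin8)$ in $\F$. This pair fails the test on
$\R^{26}=\R^2\oplus\R^8\oplus\R^8_+\oplus\R^8_-$, because $\Spin8$ has no compatible triple.

\subsection{The case of two common factors}

\begin{prop}\label{prop:blocks}
Every saturated extremal representation is obtained by gluing blocks.
\end{prop}

\begin{proof}
It suffices to show that no irreducible summand is acted on by two common factors. Indeed,
each common factor then determines a block of Table~\ref{t2}, these blocks have no summand
in common, and the other summands are blocks of Table~\ref{t1}. The only further factors
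shared by different summands are simple of rank one.

Suppose that two common factors $K$, $K'$ act on a summand $V_0$. By Table~\ref{t2}, $V_0$ is
$\CC^n\otimes\CC^m$ with $n,m\geq3$, or $\HH^n\otimes\HH^m$ with $n,m\geq2$.

Assume first that both $K$ and $K'$ act on a second summand. Table~\ref{t2}, applied to $K$ and
to $K'$, shows that both summands are $(\SP2\times\SP2,\HH^2\otimes\HH^2)$. Their sum has
$\kappa\geq32-24$, contrary to Lemma~\ref{lem:sum}.

So there are further summands $V_1$ and $V_2$ such that $K$, but not $K'$, acts on $V_1$, and
$K'$, but not $K$, acts on $V_2$. By Lemma~\ref{lem:sum}, we may assume that $V_0$, $V_1$, $V_2$
share no other factor. Let $L'$ be the trace of $V_0\oplus V_1$ on $K'$. By
Lemma~\ref{lem:delta}(d), $L'$ is compatible with the trace of $V_2$.

If $V_1=\R^6$, then $L'$ is the trace of $(\SP2\times\U m,\CC^4\otimes\CC^m)$. This trace is
small, so it belongs to no compatible pair. By symmetry, $V_2\neq\R^6$ as well. By
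sections~\ref{sec:su} and~\ref{sec:sp}, the traces of $V_1$ and $V_2$ therefore lie in the
respective groups $P_1$.

Now take an element of the connected principal isotropy group of $V_0$. Its components in $K$
and $K'$ are diagonal in the first $\min(n,m)\geq2$ coordinates, and these diagonal entries
determine each other, up to a common scalar in the complex case. If the component in $K$ also
preserves a generic line, its first two diagonal entries are equal (after a fixed conjugation,
in the quaternionic case). Hence $L'\subset P_{11}$. But $(P_{11},P_1)$ is not compatible, a
contradiction.
\end{proof}

\subsection{The case of shared factors of rank one}

We need some information on the isotropy of the blocks. Characters are identified with their
differentials.

\begin{lem}\label{lem:load}
Let $H$ be the connected principal isotropy group of a block.
\begin{enumerate}
\item[(a)] If the block has $k\geq1$ ports, its trace on $\SP1^k$ is a diagonal copy of $\SP1$,
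$\U1$ or $1$, according as the load is $0$, $1$ or $2$.
\item[(b)] The critical characters of the block are a basis of the annihilator of the
projection of $H$ to the center.
\item[(c)] If the load is $1$, then {\rm(b)} remains true for the kernel of $H\to\SP1^k$,
provided that we add $\chi$ for $(\U2,\CC^2)$ and for row~34.
\end{enumerate}
\end{lem}

\begin{proof}
For Table~\ref{t1}, (a) and~(b) are read off from the description of $H$ in
section~\ref{sec:irr}. The projection to the circle is onto exactly in rows~2 ($p<q$),
4 ($n$ odd), 6, 9 ($n\geq5$) and~14. We go through Table~\ref{t2}.

In row~27, $(z_1,z_2,g,h)$ acts by $(v,X)\mapsto(z_1gv,z_2gXh^t)$. In suitable bases, it fixes a
generic point if and only if $g=z_1^{-1}$ on $\CC^{\min(m+1,n)}$ and $h=z_1z_2^{-1}$ on
$\CC^{\min(m,n)}$. The determinant conditions give $z_1^n=1$ if $m\geq n-1$, and
$(z_1/z_2)^m=1$ if $m\leq n$. They impose nothing otherwise. If $m=2$, then $h$ is a scalar, so
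the trace on the port is trivial.

In row~28, an element $(z_1,z_2,g)$ fixing a generic point has $g$ block diagonal. There are $k$
blocks of size two, each with determinant $z_2^{-1}$ and with a prescribed eigenvector of
eigenvalue $z_1^{-1}$. If $n$ is odd, there is a last entry $z_1^{-1}$. The only condition on
$(z_1,z_2)$ is $\det g=1$, and it gives the stated character.

Row~30 has the same principal isotropy group as $(\SP2\times\U m,\CC^4\otimes\CC^m)$, so it
reduces to rows~6--9. In rows~34 and~35 the projection to the circle is onto, because $P_m$ and
$\U1\times P_m$ have the same orbits in $\CC^{2n}$. The other blocks with a central circle are in
rows~29, 31, 36, 40, 41, 43, 44 and~46. For them, $H$ is $1$, $1$, $\SP{n-2}$, $\SU2$, $\SU2$, $\SU3$,
$\SU2$ and $\SU3$, so it projects trivially to the center.

In rows~40, 43 and~47, the trace on the ports is already trivial for the summand that carries
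them. In rows~32--34 and~37, a port acts on a summand $\HH^n\otimes\HH$. The trace on it is that of
$(\SP1\times L,\HH^n)$, where $L$ is the trace of the other summand on $\SP n$. It is $\SP1$ for
$L=P_m$, a circle for $L=P'$, and trivial for $L=T$. Among these rows, two ports occur only in
row~32 with $l=m=1$. There $H\cong P_{11}$, and its factor $\SP1$ maps diagonally. This proves (a)
and~(b).

In~(c), only the blocks with a non-critical circle need attention. For $\CC^2\otimes\CC^q$ with
$q\geq3$, the kernel contains $\U{q-2}$ and still projects onto the circle. For $\CC^2$ it is
finite. In row~34 its identity component is $\SP{n-2}$.
\end{proof}

\begin{prop}\label{prop:tree}
A representation obtained by gluing blocks is extremal if and only if every component of its
graph is a tree in which the loads add up to at most $2$. In this case, the critical characters
are a basis of the annihilator of its trace on the center.
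\end{prop}

\begin{proof}
The representation is the direct product of those given by the components. So we may assume that
the graph is connected and has at least one edge. Suppose there are $N$ blocks, $E$ ports and $s$
classes, and let $c$ be the sum of the loads. The first Betti number of the graph is $g=E-N-s+1$.

The product of the blocks is extremal, and gluing does not change $V^T$. Let $C_i$ be $\SP1$, $\U1$
or $1$, according as the $i$-th block has load $0$, $1$ or $2$. By Lemma~\ref{lem:load}(a), the trace
of the product on $\SP1^E$ is $\prod C_i$, and $b(\prod C_i)=4N-2c$. Let $D$ be the generic
intersection of this trace with $\SP1^s$. Lemma~\ref{lem:delta}(c) gives
\begin{equation}\label{graph}
\kappa-\dim V^T=4E-4s-(4N-2c)+b(D)=4(g-1)+2c+b(D).
\end{equation}
Explicitly, choose a generic $\gamma_a\in\SP1$ for each edge $a$. Then $D$ is the identity component
of the group of solutions $x_j\in\SP1$, $y_i\in C_i$ of the equations
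\[ x_j=\gamma_ay_i\gamma_a^{-1},\qquad\text{where $a$ joins the block $i$ to the class $j$.} \]

If $g\geq2$, or if $g=1$ and $c>0$, then~(\ref{graph}) is positive. If $g=1$ and $c=0$, the solutions
form the centralizer in $\SP1$ of the product of the $\gamma_a^{\pm1}$ around the cycle. So
$b(D)\geq2$, and~(\ref{graph}) is again positive. If $g=0$, a solution is determined by $x_1$, which is
only required to lie in a certain conjugate of each $C_i$. These conjugates vary independently:
multiplying all $\gamma_a$ at the block $i$ on the right by the same element moves only the $i$-th one.
Hence $b(D)=\max(4-2c,0)$, and~(\ref{graph}) equals $2\max(c-2,0)$. This proves the first assertion.

The connected principal isotropy group of the gluing is the connected preimage of $D$ in the product
of those of the blocks. Blocks of load $0$ that have ports have no central circle. If only one block
has positive load, then $D$ maps onto its group $C_i$, and Lemma~\ref{lem:load}(b) applies. If two
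blocks have load $1$, then $D$ is trivial, and Lemma~\ref{lem:load}(c) applies to each of them.
\end{proof}

\subsection{The saturated examples and their subgroups}

We can now prove Theorem~\ref{thm:main}. Let $(\hat G,V)$ be the saturation of $(G,V)$, and let
$\hat T$ be a maximal torus of $\hat G$ containing the image of $T$. We claim that $(G,V)$ is
extremal if and only if $(\hat G,V)$ is extremal and $\kappa(G,V)=\kappa(\hat G,V)$.

Suppose $(G,V)$ is extremal. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:irr}, its complex
summands have no zero weight. Therefore $V^T=V^{\hat T}$, and equality holds throughout in
\[ \dim V^{\hat T}\leq\kappa(\hat G,V)\leq\kappa(G,V)=\dim V^T. \]
Conversely, the two conditions imply $\dim V^T\leq\kappa(G,V)=\dim V^{\hat T}\leq\dim V^T$. The claim
follows.

By Propositions~\ref{prop:blocks} and~\ref{prop:tree}, $(\hat G,V)$ is extremal exactly when
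condition~(a) holds. Assume this. Let $\mathfrak c$ be the Lie algebra of the trace of $(\hat G,V)$ on
$\hat Z$, and let $\mathfrak z$ be that of the image of $Z$. Lemma~\ref{lem:delta}(c), with $K=\hat Z$,
gives
\[ \kappa(G,V)-\kappa(\hat G,V)=2\bigl(\dim\hat Z-\dim(\mathfrak z+\mathfrak c)\bigr). \]
This vanishes if and only if the annihilator of $\mathfrak c$ restricts injectively to $\mathfrak z$.
By Proposition~\ref{prop:tree}, that is condition~(b). Theorem~\ref{thm:main} is proved.\qed

\end{document}
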